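\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}
\newcommand{\R}{\mathbb R}

\title[The Cordes Condition]{Unbounded Gradients and H\"older Exponents under the Cordes Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\sc Abstract.-}
For linear elliptic equations in non-divergence form, the {\it Cordes condition} does not imply an interior Lipschitz estimate in any dimension $n\ge3$. For $n\ge4$ it does not even imply a H\"older estimate with exponent $\frac12+\frac1{8(n-2)^2}$. Hence the classical exponent $\frac12$ is the best one valid in all dimensions. The examples also give entire graphs of sublinear growth whose scalar curvature is non-positive and not identically zero.}

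\section{Introduction}

Let the real symmetric $n\times n$ matrices carry the inner product $A:S=\tr(AS)$ and the norm $|S|=(S:S)^{1/2}$. Write $B_t$ for the ball of radius $t$ about the origin of $\R^n$. Consider the equation
\begin{equation}\label{eq:L}
A(x):D^2u=0,
\end{equation}
where $A$ is measurable and positive definite. It satisfies the {\it Cordes condition} with constant $\theta\in[0,1)$ if
\begin{equation}\label{eq:C}
(\tr A)^2\ge (n-\theta)\,|A|^2 .
\end{equation}
Equivalently, $|I-\gamma A|^2\le\theta$ for some positive function $\gamma$. Every solution then satisfies
\begin{equation}\label{eq:ineq}
(\Delta u)^2\le\theta\,|D^2u|^2 .
\end{equation}

Call $\beta\in(0,1]$ {\it admissible} in dimension $n$ if for every $\theta<1$ there is a constant $C=C(n,\theta,\beta)$ such that
\begin{equation}\label{eq:est}
|u(x)-u(x')|\le C\,|x-x'|^\beta\sup_{B_1}|u|,\qquad x,x'\in B_{1/2},
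\end{equation}
whenever $u$ and $A$ are smooth in $B_1$ and satisfy \eqref{eq:L} and \eqref{eq:C}. Denote by $\beta_n$ the supremum of the admissible exponents.

In the plane \eqref{eq:C} amounts to uniform ellipticity, and the gradient obeys a H\"older estimate; see Nirenberg \cite{Ni}. Thus $\beta_2=1$. For $n\ge3$, Cordes \cite{Co} proved two estimates in 1956. The first is a H\"older estimate for $u$, valid for every $\theta<1$. It holds with exponent $\frac12$, as recalled in Remark \ref{rm:half}. The second is a H\"older estimate for $Du$. It requires his stronger condition $K'_\varepsilon$, which in the present notation reads $\theta<(n+1)/(2n-1)$; see also the second appendix of \cite{BW}. Condition \eqref{eq:C} has since become the standard hypothesis of the $W^{2,2}$ theory of \eqref{eq:L} and of its numerical analysis \cite{Ta,SS}.

Uniform ellipticity alone gives some H\"older exponent, by Krylov and Safonov \cite{KS}. Safonov \cite{Sa} showed that in $\R^3$ this exponent tends to zero as the ellipticity ratio grows. Recently Le, Sun and Tran \cite{LST} showed that interior $W^{1,1}$ estimates fail as well, necessarily outside the Cordes class. Han, Nadirashvili and Yuan \cite{HNY} proved that solutions in $\R^3$ which are homogeneous of degree one are linear. They also noted that $(x_1^2+x_2^2-x_3^2-x_4^2)/|x|$ solves a uniformly elliptic equation in $\R^4$. This function violates \eqref{eq:ineq}, since its Hessian at $(1,0,0,0)$ has eigenvalues $0,1,-3,-3$.

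As far as I know, two questions have remained open. Does the Cordes condition by itself bound the gradient? If not, can the exponent $\frac12$ be raised to a larger universal one? Both are answered here in the negative, by proving that
$$\tfrac12\le\beta_3<1,\qquad \tfrac12\le\beta_n<\tfrac12+\frac1{8(n-2)^2}\quad(n\ge4).$$

Section \ref{sec:2} contains two constructions of self-similar singular solutions. The first, for $n\ge4$, uses a quadric cone, which for $n=4$ is the nodal cone of the example in \cite{HNY}. The second, for $n=3$, smooths a piecewise linear saddle function. Non-linear saddle functions of degree one in $\R^3$ were found by Martinez-Maure \cite{MM}, and the idea of obtaining them by smoothing piecewise linear ones is due to Panina \cite{Pa}. By \cite{HNY} such functions cannot solve \eqref{eq:L} under \eqref{eq:C}. That obstruction is avoided here by an oscillation which is periodic in $\log|x|$. Section \ref{sec:3} derives the bounds on $\beta_n$ and a consequence for entire graphs. Section \ref{sec:4} states what is left open.

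\section{Cordes Singularities and their Construction}\label{sec:2}

\subsection{Preliminaries}

For a symmetric matrix $S$ and a vector $e\ne0$ put
$$\sigma(S)=\tfrac12\big((\tr S)^2-|S|^2\big),\qquad \tr_eS=\tr S-S(e,e)/|e|^2 .$$
Thus $\sigma$ is the second elementary symmetric function of the eigenvalues. Also, $\tr_eD^2u$ is the Laplacian of the restriction of $u$ to the affine hyperplane orthogonal to $e$. Expansion gives
\begin{equation}\label{eq:r1}
\sigma(S+k\,e\otimes e)=\sigma(S)+k|e|^2\tr_eS .
\end{equation}
Let $\nu$ be a unit vector, $S'$ the restriction of the form $S$ to $\nu^\perp$, and $m$ the projection of $S\nu$ on $\nu^\perp$. Then
\begin{equation}\label{eq:block}
\sigma(S)=\sigma(S')+S(\nu,\nu)\tr S'-|m|^2 .
\end{equation}

\begin{definition}
A {\it Cordes singularity of order $\alpha$} is a function $u\in C^\infty(\R^n\setminus\{0\})$ such that $\sigma(D^2u)<0$ at every point and $u(\lambda x)=\lambda^\alpha u(x)$ for some fixed $\lambda>1$.
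\end{definition}

Both constructions use a {\it slow cutoff}. Given $\eta\in(0,\frac12)$, this is a smooth even function $\chi:\R\to[0,1]$ with
\begin{equation}\label{eq:chi}
\chi=1\ \text{near }0,\qquad \chi(t)=0\ \text{for }|t|\ge\eta,\qquad |t\chi'|+|t^2\chi''|\le\eta .
\end{equation}
One may take $\chi(t)=\chi_0\big(\kappa\log(|t|/\eta)\big)$, where $\chi_0=1$ on $(-\infty,-1]$, $\chi_0=0$ on $[0,\infty)$, and $\kappa>0$ is small.

\begin{remark}\label{rm:half}
Here is the classical argument that $\frac12$ is admissible for $n\ge3$. One has $2\sigma(D^2u)=\sum\partial_i\partial_j(u_iu_j-|Du|^2\delta_{ij})$. So for a compactly supported weight $w\ge0$ in $W^{2,1}$, \eqref{eq:ineq} gives
$$(1-\theta)\int w|D^2u|^2\le\int\big(|Du|^2\Delta w-D^2w(Du,Du)\big).$$
Taking for $w$ the fourth power of a cutoff and interpolating, one bounds $\|Du\|_{L^2(B_{3/4})}$ by $C\sup|u|$. Next let $x_0\in B_{1/2}$, and take $w=|x-x_0|^{3-n}$ near $x_0$, cut off within $B_{3/4}$. Near $x_0$ the integrand on the right equals $-(n-1)(n-3)|x-x_0|^{1-n}u_r^2\le0$, where $u_r$ is the radial derivative from $x_0$. Hence $\int_{|x-x_0|<t}|D^2u|^2\le Ct^{n-3}\sup u^2$ for small $t$. Poincar\'e's inequality on dyadic balls bounds the mean of $|Du|$ on that ball by $Ct^{-1/2}\sup|u|$. Morrey's lemma then gives \eqref{eq:est} with $\beta=\frac12$.
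\end{remark}

\subsection{The Quadric Pattern}

Let $n\ge4$, $N=n-2$ and $c=\alpha(\alpha+N-1)$. The construction is governed by the polynomial
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi(q)&=(1-q)(c-2Nq)+\big(\tfrac N2+(1-\alpha)^2\big)q\\
&=2Nq^2-\big(\tfrac{3N}2-1+(N+1)\alpha\big)q+c .
\end{aligned}
\end{equation}
For $\alpha=\frac12+\tau$ its discriminant is
$$d(\tau)=\tfrac14-(4N^2-3N+1)\tau+(N^2-6N+1)\tau^2 .$$
Since $N\ge2$, we have $d(\tau)<\frac14-2N^2\tau$ for $0<\tau\le\frac12$. So $d$ has exactly one zero $\tau_n$ in $(0,\frac12)$, it is negative on $(\tau_n,\frac12]$, and $\tau_n<1/(8N^2)$. Put
$$\alpha_n=\tfrac12+\tau_n .$$
For instance, $\alpha_4=(4\sqrt2-2)/7=0.5224\ldots$

\begin{proposition}\label{pr:quadric}
For $n\ge4$ and $\alpha_n<\alpha\le1$ there is a Cordes singularity in $\R^n$ which is homogeneous of degree $\alpha$.
\end{proposition}

\begin{proof}
Put $b=n-3$ and
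$$J=\operatorname{diag}(1,\dots,1,-b,-b),\qquad Q(x)=\langle Jx,x\rangle,\qquad s=Q(x)/|x|^2 .$$
With $\chi$ as in \eqref{eq:chi}, define $u=|x|^\alpha f(s)$, where
$$f(s)=\sgn(s)\,|s|^{\alpha/2}\exp\Big(-\big(1-\tfrac\alpha2\big)\int_{|s|}^\infty\chi(t)\,\frac{dt}t\Big).$$
Near $0$ the function $f$ is a positive multiple of $s$. So $f$ is smooth and $F=f/s$ is smooth and positive. With $q=\frac\alpha2+(1-\frac\alpha2)\chi(s)$, we have
\begin{equation}\label{eq:q}
f'=qF,\qquad sf''=(q^2-q+sq')F,\qquad \tfrac\alpha2\le q\le1,\qquad |sq'|\le\eta .
\end{equation}

{\it The region $|s|>\eta$.} Here $u=\sgn(Q)|Q|^{\alpha/2}$, so that
$$D^2u=\alpha|Q|^{\alpha/2-1}\Big(J+\frac{\alpha-2}Q\,Jx\otimes Jx\Big).$$
We have $\tr J=1-b$, $\sigma(J)=-bn/2$ and $J^2=(1-b)J+bI$. Therefore
$$|Jx|^2\tr_{Jx}J=\big\langle\big((1-b)J^2-J^3\big)x,x\big\rangle=-bQ .$$
By \eqref{eq:r1},
$$\sigma(D^2u)=\alpha^2\,b\,\big(2-\alpha-\tfrac n2\big)\,|Q|^{\alpha-2}<0 .$$

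{\it The region $|s|\le\eta$.} By homogeneity take $|x|=1$. The gradient and Hessian of $s$ on the unit sphere are $\nabla s=2(Jx-sx)$ and $\nabla^2s=2(J-sI)$. Put
$$g^2=|\nabla s|^2=4(1-s)(b+s)\ge1,\qquad \nu=\nabla s/g .$$
The plane spanned by $x$ and $\nu$ is invariant under $J$. On its orthogonal complement $\nabla^2s$ has orthonormal eigenvectors $e_1,\dots,e_N$. Their eigenvalues $k_j$ are $2(1-s)$, taken $b$ times, and $-2(b+s)$, taken once. Hence
$$\sum k_j=-2Ns,\qquad \sum k_j^2=Ng^2+O(|s|).$$
Here and below the implied constants do not depend on $\eta$.

In the frame $x,\nu,e_1,\dots,e_N$, the only entries of $S=D^2u$ which may be non-zero are
$$\begin{aligned}
S(x,x)&=\alpha(\alpha-1)f, & S(x,\nu)&=(\alpha-1)gf',\\
S(e_j,e_j)&=\alpha f+k_jf', & S(\nu,\nu)&=g^2f''+\nabla^2s(\nu,\nu)f'+\alpha f .
\end{aligned}$$
By \eqref{eq:q}, the terms in \eqref{eq:block} satisfy
$$\begin{aligned}
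\tr S'&=s\,(c-2Nq)F,\\
s\,S(\nu,\nu)&=\big(g^2(q^2-q+sq')+O(|s|)\big)F,\\
\sigma(S')&=\big(-\tfrac N2g^2q^2+O(|s|)\big)F^2,\\
|m|^2&=(1-\alpha)^2g^2q^2F^2 .
\end{aligned}$$
Comparison with \eqref{eq:Pi} gives
$$\sigma(D^2u)=g^2F^2\big(-q\,\Pi(q)+O(\eta)\big).$$
For $\alpha_n<\alpha\le1$ the discriminant of $\Pi$ is negative. So $q\,\Pi(q)$ has a positive minimum on $[\frac\alpha2,1]$, and $\sigma(D^2u)<0$ once $\eta$ is small.
\end{proof}

\subsection{The Tetrahedral Pattern}

Write $p=(x,y,z)\in\R^3\setminus\{0\}$, $r=|p|$ and $\rho=(x^2+y^2)^{1/2}$, and let $e_1,e_2,e_3$ be the standard basis. Fix $\lambda=e^{2\pi}$. Call a function $v$ {\it self-similar} if $v(\lambda p)=\lambda v(p)$. The sign conditions below are invariant under $p\mapsto\lambda p$, so all estimates are made on the shell $1\le r\le\lambda$.

For a small $a>0$ consider the linear functions
$$\ell_1=z-ax,\quad \ell_2=z+ax,\quad \ell_3=-z-ay,\quad \ell_4=-z+ay,$$
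whose gradients are the vertices of a tetrahedron. The function
$$\max\big(\min(\ell_1,\ell_2),\,\min(\ell_3,\ell_4)\big)$$
equals $\ell_i$ on the cell $C_i$, where
$$\begin{aligned}
C_1,\,C_2&=\{\pm x\ge0,\ 2z\ge a(|x|-|y|)\},\\
C_3,\,C_4&=\{\pm y\ge0,\ 2z\le a(|x|-|y|)\}.
\end{aligned}$$
It has a convex crease along $\Gamma=\{2z=a(|x|-|y|)\}$. It has concave creases along $\Gamma_1=C_1\cap C_2$ and $\Gamma_2=C_3\cap C_4$, with normals $e_1$ and $e_2$. Since the origin is excluded, $\Gamma_1\cap\Gamma_2=\emptyset$. The normals to $\Gamma$ at $p$ are taken to be
$$\mathcal N(p)=\{(-a\xi,\,a\xi',\,2):\ \xi\in\Sgn x,\ \xi'\in\Sgn y\},$$
where $\Sgn t=\{\sgn t\}$ for $t\ne0$ and $\Sgn0=[-1,1]$.

\begin{proposition}\label{pr:cells}
For small $a>0$ there are self-similar functions $v_1,\dots,v_4$, smooth on $\R^3\setminus\{0\}$, such that at every $p\in C_i$ the following hold:
\begin{enumerate}
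\item[a)] $\sigma(D^2v_i)<0$;
\item[b)] $\tr_{e_j}D^2v_i>0$ if $p\in\Gamma_j$, for $j=1,2$;
\item[c)] $\tr_fD^2v_i<0$ if $p\in\Gamma$ and $f\in\mathcal N(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The isometries $(x,y,z)\mapsto(-x,y,z)$ and $(x,y,z)\mapsto(y,x,-z)$ generate a group which permutes the cells transitively and preserves the conditions. So it suffices to construct $v=v_1$ on a conical neighborhood of $C_1$. A cutoff homogeneous of degree zero then extends it.

As $a\to0$ the cell $C_1$ tends to the wedge $W=\{x\ge0,\ z\ge0\}$. This wedge is disjoint from the half plane $Z=\{y=0,\ x+z\le0\}$. Off $Z$, use the principal branch to define
$$\omega=x+z+iy,\qquad V=\operatorname{Re}\,\omega^{1+i},\qquad G=(\omega^{1+i})''\ne0,$$
where the derivatives are taken in $\omega$. Then $V$ is self-similar and
\begin{equation}\label{eq:V}
\begin{gathered}
V_{xx}+V_{yy}=V_{yy}+V_{zz}=0,\\
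V_{xx}V_{yy}-V_{xy}^2=-|G|^2,\qquad \sigma(D^2V)=-2|G|^2 .
\end{gathered}
\end{equation}
Let $L$ bound $|D^2V|$ on a fixed neighborhood of $W$ in the shell, and put $K=5\lambda L$.

Let $\psi(x,y)$ be smooth off the origin and homogeneous of degree zero, with $\psi=1$ for $|y|\le x/2$ and $\psi=0$ for $|y|\ge x$. With $\chi$ as in \eqref{eq:chi}, define
\begin{equation}\label{eq:v}
\begin{aligned}
B&=\psi\cdot(ax-2z)+(1-\psi)\,a|y|,\\
v&=V+\tfrac12Ka\,r+K\chi(z/\rho)\,\big(\psi z^2/\rho+B-a\rho\big).
\end{aligned}
\end{equation}
The last term is understood to vanish where $|z|\ge\eta\rho$. The function $v$ is self-similar, smooth off $Z$, and affine in $a$. We choose $\eta$ first and then $a$.

{\it Condition a).} Take first $a=0$ and $p\in W$. If $z>\eta\rho$ then $v=V$ near $p$, and \eqref{eq:V} applies. If $0\le z\le\eta\rho$, write
$$v=V+K\chi(t)\,zE,\qquad t=z/\rho,\qquad E=\psi\cdot(z/\rho-2).$$
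By \eqref{eq:chi}, the derivatives of $\chi(t)$ in $x,y$ up to order two are bounded independently of $\eta$. So the $(x,y)$ block $S'$ of $D^2v$ differs from that of $D^2V$ by $O(z)$. Hence $\tr S'=O(z)$ and $\sigma(S')=-|G|^2+O(\eta)$. Moreover
$$z\,\partial_z^2(\chi\,zE)=t^2\chi''E+2t\chi'\,\partial_z(zE)+z\chi\,\partial_z^2(zE)=O(\eta).$$
Thus $v_{zz}\tr S'=O(\eta)$, and \eqref{eq:block} with $\nu=e_3$ gives
$$\sigma(D^2v)\le-|G|^2+O(\eta).$$
Fix $\eta$ so small that this is negative. By compactness, a) then holds on $C_1$ for all small $a$.

{\it Condition b).} On the plane $x=0$ we have $\psi=0$ and $B=a\rho$, so $v=V+\frac12Kar$ there. By \eqref{eq:V}, $\tr_{e_1}D^2v=Ka/(2r)>0$ on $\Gamma_1$.

On $C_1\cap\Gamma$ we have $|z|\le a\rho$. So for small $a$, near this set, $\chi(z/\rho)=1$ and
\begin{equation}\label{eq:vG}
v=V+K\psi z^2/\rho+KB+Ka\,(r/2-\rho).
\end{equation}
The set $C_1\cap\Gamma_2$ is the ray $\{y=0,\ 2z=ax,\ x>0\}$, which lies in $\Gamma$. Near it $\psi=1$ and $B$ is linear. On it, therefore,
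$$\tr_{e_2}D^2v=V_{xx}+V_{zz}+2K/\rho+O(a)\ge-2L+10L+O(a)>0 .$$

{\it Condition c).} Let $p\in C_1\cap\Gamma$ and $f\in\mathcal N(p)$. The unit vector $f/|f|$ is within distance $a$ of $e_3$. Hence $|\tr_fS-\tr_{e_3}S|\le2a|S|$ for every $S$. The four terms of \eqref{eq:vG} contribute as follows.
\begin{itemize}
\item By \eqref{eq:V}, $|\tr_fD^2V|\le2La$.
\item The Hessian of $\psi z^2/\rho$ has $(x,y)$ block $O(a^2)$, entries $xz$ and $yz$ of size $O(a)$, and bounded entry $zz$. So its trace on $f^\perp$ is $O(a^2)$.
\item $\tr_fD^2B=0$. Indeed, if $x=0$ or $y=0$, then $B$ is linear near $p$. Otherwise $f$ is normal to the plane $ax-2z=a\sgn(y)\,y$ through $p$, and on this plane $B=a|y|$ is linear near $p$.
\item $\tr_fD^2(r/2-\rho)=-1/(2r)+O(a)$.
\end{itemize}
Since $r\le\lambda$ and $K=5\lambda L$, we obtain
$$\tr_fD^2v\le2La-\tfrac52La+O(a^2),$$
which is negative for small $a$.
\end{proof}

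\begin{remark}
The functions $v_i$ need not agree on the creases. In the next proof their mismatch only displaces the creases slightly.
\end{remark}

\begin{proposition}\label{pr:three}
There is $\alpha_3\in(\frac12,1)$ such that $\R^3$ has Cordes singularities of every order $\alpha\in(\alpha_3,1]$.
\end{proposition}

\begin{proof}
It suffices to find one, $u$, of order $1$. By compactness of the shell, $r^{\alpha-1}u$ is then a Cordes singularity of order $\alpha$ for all $\alpha$ near $1$.

Fix $a$ and $v_i$ as in Proposition \ref{pr:cells}. Let $\varphi$ be smooth and even, with $\varphi(t)=|t|/2$ for $|t|\ge1$ and $\varphi''>0$ on $(-1,1)$. For $\varepsilon>0$ put $h=\varepsilon^2r$. Define the regularized maximum and minimum of two functions by
$$M^\pm(g,\tilde g)=\tfrac12(g+\tilde g)\pm h\,\varphi(t),\qquad t=(g-\tilde g)/h .$$
With $\mu=\frac12\pm\varphi'(t)\in[0,1]$ and $w=Dg-D\tilde g-t\,Dh$, differentiation gives
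\begin{equation}\label{eq:M}
\begin{aligned}
DM^\pm&=\mu\,Dg+(1-\mu)\,D\tilde g+O(\varepsilon^2),\\
D^2M^\pm&=\mu\,D^2g+(1-\mu)\,D^2\tilde g\pm\frac{\varphi''(t)}h\,w\otimes w+O(\varepsilon^2).
\end{aligned}
\end{equation}
The error terms are $\pm(\varphi-t\varphi')Dh$ and $\pm(\varphi-t\varphi')D^2h$, and $\varphi-t\varphi'$ is bounded.

Put $u_i=\ell_i+\varepsilon v_i$ and
$$u=M^+\big(M^-(u_1,u_2),\,M^-(u_3,u_4)\big).$$
This function is smooth off the origin and self-similar. Give the index $0$ to the quantities $t,\mu,w$ of the outer operation, and the indices $1,2$ to those of the two inner ones. By \eqref{eq:M},
\begin{equation}\label{eq:D2u}
\varepsilon^{-1}D^2u=T+k_0\,w_0\otimes w_0-k_1\,w_1\otimes w_1-k_2\,w_2\otimes w_2,
\end{equation}
where $T=\sum m_iD^2v_i+O(\varepsilon)$ and
$$\begin{gathered}
(m_1,\dots,m_4)=\big(\mu_0\mu_1,\ \mu_0(1-\mu_1),\ (1-\mu_0)\mu_2,\ (1-\mu_0)(1-\mu_2)\big),\\
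k_0=\frac{\varphi''(t_0)}{\varepsilon h},\qquad k_1=\frac{\mu_0\,\varphi''(t_1)}{\varepsilon h},\qquad k_2=\frac{(1-\mu_0)\,\varphi''(t_2)}{\varepsilon h}.
\end{gathered}$$

Suppose that $\sigma(D^2u)\ge0$ at points $p_\varepsilon$ of the shell, for a sequence $\varepsilon\to0$. Evaluate everything at $p_\varepsilon$ and pass to a subsequence. We may assume that $p_\varepsilon\to p$, that the $\mu_j$ converge, and that each $k_j$ is either always zero or always positive. In the latter case $|t_j|<1$, and we may assume that $w_j$ converges.

The two arguments of $M^+$ tend uniformly to $z-a|x|$ and $-z-a|y|$. Together with \eqref{eq:M}, this gives three facts.
\begin{itemize}
\item If $\lim m_i>0$, then $p\in C_i$. So $T$ tends to a convex combination $T^*$ of the matrices $D^2v_i(p)$ with $p\in C_i$.
\item If $k_0>0$, then $p\in\Gamma$ and $w_0$ tends to some $f\in\mathcal N(p)$. By c), $\tr_fT^*<0$.
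\item If $k_j>0$ with $j=1$ or $2$, then $p\in\Gamma_j$ and $w_j\to-2a\,e_j$. By b), $\tr_{e_j}T^*>0$.
\end{itemize}
Since $\Gamma_1\cap\Gamma_2=\emptyset$, one of $k_1,k_2$ vanishes. The two cases are alike, so let $k_2=0$. Applying \eqref{eq:r1} twice to \eqref{eq:D2u}, and omitting terms with zero coefficient, we get
$$\begin{aligned}
0&\le\sigma(T)+k_0|w_0|^2\tr_{w_0}T-k_1|w_1|^2\tr_{w_1}T-k_0k_1|w_0\wedge w_1|^2\\
&\le\sigma(T)-\delta\,(k_0+k_1)
\end{aligned}$$
for some $\delta>0$ and all small $\varepsilon$ in the sequence. Hence $\sigma(T^*)\ge0$ and all the $k_j$ are bounded.

As $\varepsilon h\to0$, the numbers $\varphi''(t_0)$, $\mu_0\varphi''(t_1)$ and $(1-\mu_0)\varphi''(t_2)$ tend to zero. Because $\varphi''>0$ on $(-1,1)$, the limit of $\mu_0$ is $0$ or $1$. If it is $1$, then $\mu_1$ tends to $0$ or $1$. If it is $0$, then $\mu_2$ does. In every case one weight $m_i$ tends to $1$. So $T^*=D^2v_i(p)$ with $p\in C_i$, and $\sigma(T^*)\ge0$ contradicts a).

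Thus $\sigma(D^2u)<0$ everywhere when $\varepsilon$ is small.
\end{proof}

\section{Consequences for Estimates and Entire Graphs}\label{sec:3}

The singularities of Section \ref{sec:2} are now turned into solutions of equations, first with measurable and then with smooth coefficients.

\begin{proposition}\label{pr:smooth}
Let $u$ be a Cordes singularity of order $\alpha\in(\frac12,1]$ in $\R^n$, $n\ge3$, and put $u(0)=0$.
\begin{enumerate}
\item[i)] The function $u$ lies in $W^{2,2}_{\rm loc}(\R^n)$ and solves almost everywhere a uniformly elliptic equation \eqref{eq:L} satisfying \eqref{eq:C}.
\item[ii)] There is such an equation with coefficients in $C^\infty(\R^n)$ which has a smooth entire solution $U$, with $DU$ bounded and $|U-u|\le C(1+|x|)^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By self-similarity $|D^ju|\le C_j|x|^{\alpha-j}$. Since $2(2-\alpha)<3\le n$, this gives $u\in W^{2,2}_{\rm loc}$. The ratio $(\Delta u)^2/|D^2u|^2$ is less than $1$ and invariant under $x\mapsto\lambda x$, so its maximum $\theta$ is less than $1$. The matrix
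$$A=I-\frac{\Delta u}{|D^2u|^2}\,D^2u$$
satisfies $A:D^2u=0$ and $|I-A|^2\le\theta$. Its eigenvalues lie in $[1-\sqrt\theta,1+\sqrt\theta]$. This proves i).

Let $\zeta:\R^n\to[0,1]$ be smooth, with $\zeta=0$ near the origin and $\zeta=1$ outside $B_1$. The matrix $\tilde A=I+\zeta(A-I)$ is smooth and $|I-\tilde A|^2\le\theta$. Consider the functions $w$, modulo constants, with $Dw\in L^{2n/(n-2)}$ and $D^2w\in L^2$, normed by $\|D^2w\|_{L^2}$. The Laplacian maps this space isometrically onto $L^2(\R^n)$. The operator $\tilde A:D^2$ differs from it by at most $\sqrt\theta<1$ in norm, so it is invertible. Solve
$$\tilde A:D^2w=-\tilde A:D^2(\zeta u).$$
The right side is smooth and supported in $\overline{B_1}$, so $w$ is smooth.

For $|x|=R\ge2$, the function $w$ solves the homogeneous equation on the ball of radius $R/2$ about $x$. Since $A(\lambda x)=A(x)$, the coefficients rescaled from this ball to unit size are bounded in $C^1$, uniformly in $x$. Interior estimates \cite{GT} and Poincar\'e's inequality give
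$$|Dw(x)|\le CR^{1-n/2}\,\|Dw\|_{L^{2n/(n-2)}}\le CR^{-1/2}.$$
Hence $U=\zeta u+w$ has the properties in ii).
\end{proof}

\begin{theorem}\label{th:main}
Let $n\ge3$ and $\alpha_n<\alpha\le1$, with $\alpha_n<1$ as in Propositions \ref{pr:quadric} and \ref{pr:three}.
\begin{enumerate}
\item[i)] Some equation \eqref{eq:L} satisfying the Cordes condition has a solution $u\in W^{2,2}(B_1)$ which is not $C^1$ near the origin. If $\alpha<1$, then $Du$ is unbounded near the origin, and $u$ is not H\"older continuous there with any exponent $\beta>\alpha$.
\item[ii)] $\frac12\le\beta_n\le\alpha_n$. In particular, the Cordes condition implies no interior Lipschitz estimate, even for smooth coefficients and smooth solutions.
\item[iii)] $\beta_n<\frac12+\frac1{8(n-2)^2}$ for $n\ge4$. Hence $\frac12$ is the largest exponent which is admissible in every dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
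Take a Cordes singularity $u$ of order $\alpha$ and apply Proposition \ref{pr:smooth}. The function $u$ is not linear, and
$$u(\lambda^{-k}x)=\lambda^{-k\alpha}u(x),\qquad Du(\lambda^{-k}x)=\lambda^{k(1-\alpha)}Du(x).$$
Letting $k\to\infty$ gives i).

The functions $U_k(x)=\lambda^{-k\alpha}U(\lambda^kx)$ solve equations with the smooth coefficients $\tilde A(\lambda^kx)$, all having the same constant $\theta$. On $B_1$,
$$|U_k-u|\le C\lambda^{k(1/2-\alpha)}\to0 .$$
An estimate \eqref{eq:est} with $\beta>\alpha$ would pass from the $U_k$ to $u$, contradicting i). Thus $\beta_n\le\alpha$ for every $\alpha\in(\alpha_n,1)$. With Remark \ref{rm:half} this gives ii). Statement iii) follows from $\tau_n<1/(8N^2)$.
\end{proof}

A theorem of Bernstein \cite{Be}, whose proof was completed by Hopf \cite{Ho}, states that an entire $C^2$ graph over $\R^2$ with non-positive Gaussian curvature and height $o(|x|)$ has zero curvature. Its analogue for the scalar curvature fails in every higher dimension.

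\begin{theorem}
Let $n\ge3$ and $\alpha_n<\alpha<1$. There is a smooth entire graph in $\R^{n+1}$, of height $O(|x|^\alpha)$ at infinity, whose scalar curvature is non-positive and not identically zero.
\end{theorem}

\begin{proof}
Take $U$ as above. It is not affine, since $U_k\to u$. Because $DU$ is bounded, the Weingarten map of the graph of $tU$ is
$$\mathcal W=\frac{(I+t^2DU\otimes DU)^{-1}\,tD^2U}{\sqrt{1+t^2|DU|^2}}=t\,\big(I+O(t^2)\big)D^2U,$$
uniformly on $\R^n$. By \eqref{eq:ineq}, the scalar curvature satisfies
$$(\tr\mathcal W)^2-\tr\mathcal W^2\le-t^2\,(1-\theta-Ct^2)\,|D^2U|^2 .$$
Any sufficiently small $t>0$ gives the required graph.
\end{proof}

\section{Concluding Remark}\label{sec:4}

Together with the planar theory, Theorem \ref{th:main} shows that the Cordes condition gives an interior gradient estimate exactly when $n=2$. For $n\ge3$ some stronger hypothesis, such as $K'_\varepsilon$, is therefore necessary. The theorem also shows that $\beta_n\to\frac12$. It does not give the exact value of $\beta_n$ for a fixed $n\ge3$. For $n\ge4$ the remaining interval $[\frac12,\alpha_n]$ has length less than $1/(8(n-2)^2)$. For $n=3$ the number $\alpha_3$ comes from a compactness argument and is not explicit.

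\begin{thebibliography}{99}

\bibitem{Be} S. Bernstein, {\it \"Uber ein geometrisches Theorem und seine Anwendung auf die partiellen Differentialgleichungen vom elliptischen Typus}, Math. Z. 26 (1927), 551--558.

\bibitem{BW} A. Bhattacharya and M. Warren, {\it $C^{2,\alpha}$ estimates for solutions to almost linear elliptic equations}, arXiv:1908.03654.

\bibitem{Co} H. O. Cordes, {\it \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956), 278--312.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HNY} Q. Han, N. Nadirashvili and Y. Yuan, {\it Linearity of homogeneous order-one solutions to elliptic equations in dimension three}, Comm. Pure Appl. Math. 56 (2003), 425--432.

\bibitem{Ho} E. Hopf, {\it On S. Bernstein's theorem on surfaces $z(x,y)$ of nonpositive curvature}, Proc. Amer. Math. Soc. 1 (1950), 80--85.

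\bibitem{KS} N. V. Krylov and M. V. Safonov, {\it A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LST} N. Q. Le, Q. Sun and H. V. Tran, {\it Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three}, arXiv:2608.13380.

\bibitem{MM} Y. Martinez-Maure, {\it Contre-exemple \`a une caract\'erisation conjectur\'ee de la sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001), 41--44.

\bibitem{Ni} L. Nirenberg, {\it On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. 6 (1953), 103--156.

\bibitem{Pa} G. Panina, {\it New counterexamples to A. D. Alexandrov's hypothesis}, Adv. Geom. 5 (2005), 301--317.

\bibitem{Sa} M. V. Safonov, {\it Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients}, Math. USSR Sb. 60 (1988), 269--281.

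\bibitem{SS} I. Smears and E. S\"uli, {\it Discontinuous Galerkin finite element approximation of nondivergence form elliptic equations with Cord\`es coefficients}, SIAM J. Numer. Anal. 51 (2013), 2088--2106.

\bibitem{Ta} G. Talenti, {\it Sopra una classe di equazioni ellittiche a coefficienti misurabili}, Ann. Mat. Pura Appl. 69 (1965), 285--304.

\end{thebibliography}

\end{document}
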